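\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\dd}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\La}{\Lambda}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H_\omega}
\newcommand{\heat}{(\partial_t-\mathcal L)}

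\title[Global regularity of the degenerate J-flow]{Global regularity and exponential convergence of the degenerate J-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the twisted J-flow on a compact K\"ahler manifold when the reference form is an arbitrary smooth closed semi-positive $(1,1)$-form. We prove that it has a unique weak solution, which is $C^{1,1}$ on the whole manifold, and smooth on the whole manifold if the twisting parameter is positive. For the untwisted flow, $C^{1,1}$ regularity is optimal. Under the cone condition the estimates are uniform in time and the flow converges exponentially fast, and we prove a converse. This removes the divisorial hypothesis from theorems of Song--Weinkove and T\^o, whose solutions were only known to be bounded near the divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\om)$ be a connected compact K\"ahler manifold of dimension $n$, and let $\HH$ be the set of $\f\in C^\infty(X)$ with $\om_\f:=\om+\dd\f>0$. Given a smooth closed $(1,1)$-form $\theta\geq0$ and a constant $\beta\geq 0$, the twisted J-flow is
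\begin{equation}\label{eq:flow}
\frac{\p\f}{\p t}=c_\beta-\tr_{\om_\f}\theta-\beta\frac{\om^n}{\om_\f^n},\qquad \f|_{t=0}=\f_0\in\HH,
\end{equation}
where $c_\beta=n[\theta]\cdot[\om]^{n-1}/[\om]^n+\beta$. Its stationary points solve the twisted J-equation
\begin{equation}\label{eq:J}
c_\beta\,\om_u^n=n\,\om_u^{n-1}\wedge\theta+\beta\om^n .
\end{equation}
The case $\beta=0$ is the J-flow of Donaldson \cite{Don99} and Chen \cite{Che00,Che04}. The twisting term is due to Zheng \cite{Zhe15}. Both flows give lower bounds for the energy part of the Mabuchi functional.

Suppose first that $\theta$ is K\"ahler. Following work of Weinkove \cite{Wein04,Wein06}, it was shown by Song--Weinkove \cite{SW08} for $\beta=0$, and by Zheng \cite{Zhe15} in general, that the flow converges smoothly exactly when the \emph{cone condition} holds: there is a K\"ahler form $\hat\om\in[\om]$ with
\begin{equation}\label{eq:cone}
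c_\beta\hat\om^{n-1}-(n-1)\theta\wedge\hat\om^{n-2}>0 .
\end{equation}
For $n=1$ this means $c_\beta>0$. Numerical criteria for \eqref{eq:cone} were obtained in \cite{GC21,DP21,Son20}. Fang--Ma \cite{FM23} treated a large class of elliptic equations containing \eqref{eq:J}, under positivity hypotheses which for \eqref{eq:J} again require $\theta>0$. The J-equation and the J-flow with $\theta>0$ but without \eqref{eq:cone} have recently been analysed by Fang--Ma \cite{FM26} and Liu \cite{Liu26}.

For semi-positive $\theta$, the flow was studied by Song--Weinkove \cite{SW13} when $n=2$ and $\beta=0$, and by T\^o \cite{To} for all $n$ and $\beta$. Besides \eqref{eq:cone}, they assume that
\begin{equation}\label{eq:div}
\theta\geq C_0|s_D|_h^{2\gamma}\om\quad\text{and}\quad \theta-\varepsilon_0R_h\geq C_0\om
\end{equation}
for positive constants $C_0,\gamma,\varepsilon_0$. Here $s_D$ defines an effective divisor $D$, and $R_h$ is the curvature of a metric $h$ on $\mathcal O_X(D)$. T\^o's main theorem \cite[Theorem 1.1]{To} provides a unique solution which is bounded on $X$, smooth on $X\setminus D$, and convergent in $C^\infty_{loc}(X\setminus D)$. The second order estimate in both papers has the form $\tr_\om\om_\f\leq C|s_D|_h^{-2\alpha}$. It leaves open whether the metric blows up along $D$, and no rate of convergence is obtained.

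In this note we show that the metric does not blow up, and that \eqref{eq:div} is not needed. Since $\theta$ may now vanish on an open set, we write the equation without denominators.

\begin{definition}\label{def:weak}
A function $\f$ on $X\times[0,\infty)$ is a \emph{weak solution} of the twisted J-flow if
\begin{enumerate}
\item[(a)] $\f(t)\in PSH(X,\om)\cap L^\infty(X)$, and $t\mapsto\f(t)$ is locally Lipschitz on $[0,\infty)$ for the sup norm;
\item[(b)] for some proper analytic subset $Z\subset X$, possibly empty, the space derivatives of $\f$ of order at most two are locally bounded on $(X\setminus Z)\times(0,\infty)$;
\item[(c)] $(c_\beta-\dot\f)\,\om_\f^n=n\,\om_\f^{n-1}\wedge\theta+\beta\om^n$ almost everywhere.
\end{enumerate}
\end{definition}

The solutions constructed in \cite{SW13,To} are weak solutions with $Z=D$. We set
\[
\Omega=\{\theta^n+\beta\om^n>0\}.
\]
Thus $\Omega=X$ if $\beta>0$, and $\Omega$ is the set where $\theta$ is positive definite if $\beta=0$. Our first main result needs neither \eqref{eq:cone} nor \eqref{eq:div}. Throughout, $C^{1,1}$ refers to the full real Hessian.

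\begin{theorem}\label{thm:reg}
Let $\theta$ be any smooth closed semi-positive $(1,1)$-form and let $\beta\geq0$. For every $\f_0\in\HH$ there is a unique weak solution $\f$ with $\f(0)=\f_0$. It has the following properties.
\begin{enumerate}
\item[(i)] $\dot\f$ is bounded, and $\sup_{0\le t\leq T}\|\f(t)\|_{C^{1,1}(X)}<\infty$ for every $T$.
\item[(ii)] On $\Omega\times(0,\infty)$, $\f$ is smooth and $\om_\f>0$.
\item[(iii)] If $\beta>0$, then $\f\in C^\infty(X\times[0,\infty))$ and $\f(t)\in\HH$ for all $t$.
\end{enumerate}
\end{theorem}

The second main result describes the behaviour at infinity.

\begin{theorem}\label{thm:conv}
In the setting of Theorem \ref{thm:reg}, assume \eqref{eq:cone}. Then $\Omega\neq\emptyset$, and for every $\f_0\in\HH$:
\begin{enumerate}
\item[(i)] $\sup_{t\geq0}\|\f(t)\|_{C^{1,1}(X)}<\infty$;
\item[(ii)] $\f(t)$ converges uniformly to a function $\f_\infty$ which depends on $\f_0$ only through an additive constant;
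\item[(iii)] the convergence is exponentially fast in $C^{1,\alpha}(X)$ for all $\alpha<1$, and in $C^k(K)$ for all $k$ and all compact $K\subset\Omega$;
\item[(iv)] $\f_\infty\in C^{1,1}(X)$ solves \eqref{eq:J}, $\om_{\f_\infty}$ is a smooth K\"ahler form on $\Omega$, and up to constants $\f_\infty$ is the only time-independent weak solution.
\end{enumerate}
Conversely, if $\Omega\neq\emptyset$ and {\rm(i)}, {\rm(ii)} hold for all $\f_0\in\HH$, then \eqref{eq:cone} holds.
\end{theorem}

Under \eqref{eq:div} we have $\Omega\supset X\setminus D$, so these theorems contain \cite[Theorem 1.1]{To}. They show that T\^o's solution is $C^{1,1}$ across $D$, and that for $\beta>0$ it is not singular at all. For $\beta=0$ the regularity cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $\beta=0$. In every dimension there are $(X,\om,\theta,\f_0)$ satisfying \eqref{eq:cone} such that $\f(t)\notin C^2(X)$ for some $t>0$. There are also data satisfying both \eqref{eq:cone} and \eqref{eq:div} such that $\f\notin C^\infty(X\times[0,\infty))$.
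\end{proposition}

We also obtain the following statement on the elliptic equation and on the twisted $\J$-functional, whose definition is recalled in Section \ref{sect:energy}.

\begin{corollary}\label{cor}
Let $\theta$ be a smooth closed semi-positive $(1,1)$-form. If $\beta>0$, then \eqref{eq:J} has a solution in $\HH$ if and only if \eqref{eq:cone} holds. If $\beta\geq0$ and \eqref{eq:cone} holds, then $\inf_{\HH}\J^\theta_{\om,\beta}=\J^\theta_{\om,\beta}(\f_\infty)>-\infty$.
\end{corollary}

The main difficulty is that differentiating the equation twice produces terms containing $\theta^{-1}$ and $\tr_{\om_\f}\om$, which the linearized operator does not control. These terms cause the negative powers of $|s_D|_h$ in \cite{SW13,To}. They would be harmless if $\theta=QQ^*$ locally with $Q$ of class $C^2$. Such factorizations are a classical tool for degenerate equations, but for matrices their existence is delicate; see \cite{Kry,KS}. For scalar functions one has the lemma of Fefferman--Phong \cite{FP78}, which P.~Guan \cite{PG97} applied to the degenerate Monge--Amp\`ere equation. Our observation is that one only needs to factor a Taylor polynomial of $\theta$ along one real curve at a time. The matrix Fej\'er--Riesz theorem does this with uniform bounds (Lemma \ref{lem:FR}).

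Once this is done, the Laplacian and $C^0$ estimates follow the scheme of \cite{Wein04,Wein06,SW08}, and we use the cone condition as B.~Guan \cite{BG14} and Sz\'ekelyhidi \cite{Sze} use subsolutions. Real Hessian estimates for other degenerate equations were proved in \cite{CTW,CM}. Ours differentiates along holomorphic vector fields, an idea going back to \cite{BT76,Ber09}, and the field is chosen so that no bad third order term appears. Exponential convergence comes from a Harnack inequality, as in Cao \cite{Cao}. That inequality is only available on $\Omega$, and we propagate it to all of $X$ by means of an auxiliary flow.

\section{Preliminaries}

From now on we write $c=c_\beta$.

\subsection{Energy functionals}\label{sect:energy}
We refer to \cite{GZ} for the pluripotential theory used here. The Monge--Amp\`ere energy $I$ on $PSH(X,\om)\cap L^\infty(X)$ satisfies $I(0)=0$ and
\begin{equation}\label{eq:I}
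I(v)-I(u)=\frac1{(n+1)[\om]^n}\sum_{j=0}^n\int_X(v-u)\,\om_u^j\wedge\om_v^{n-j}\leq\frac1{[\om]^n}\int_X(v-u)\,\om_u^n .
\end{equation}
It is monotone, $1$-Lipschitz for the sup norm, and continuous along uniformly bounded sequences which increase almost everywhere to their limit. The domination principle says that if $v\leq u$ holds $\om_u^n$-almost everywhere, then it holds everywhere. Hence
\begin{equation}\label{eq:strict}
u\leq v\ \text{ and }\ I(u)=I(v)\quad\Longrightarrow\quad u=v .
\end{equation}
We also use that $\int_X(\sup_Xu-u)\,\om^n\leq C(X,\om)$ for $u\in PSH(X,\om)$, and that continuous $\om$-psh functions are uniform limits of elements of $\HH$.

The functional $\J^\theta_{\om,\beta}$ vanishes at $0$ and has differential $(n\om_u^{n-1}\wedge\theta+\beta\om^n-c\,\om_u^n)/n!$ at $u$. It decreases along smooth solutions of \eqref{eq:flow}. It is a linear combination of the integrals $\int u\,\theta\wedge\om_u^j\wedge\om^{n-1-j}$ and $\int u\,\om_u^j\wedge\om^{n-j}$ (see \cite[Section 4]{To}). So it extends to bounded $\om$-psh functions and is continuous under uniform convergence.

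\begin{lemma}\label{lem:I}
If $\f$ satisfies {\rm(a)} and {\rm(b)} of Definition \ref{def:weak}, then $I(\f(t))$ is locally Lipschitz, and for almost every $t$
\[
[\om]^n\frac{d}{dt}I(\f(t))=\int_X\dot\f\,\om_\f^n=-\int_X\Big((c-\dot\f)\om_\f^n-n\om_\f^{n-1}\wedge\theta-\beta\om^n\Big).
\]
In particular $I$ is constant along weak solutions.
\end{lemma}

\begin{proof}
For $t>0$ the Bedford--Taylor products do not charge $Z$, and on $X\setminus Z$ they are the pointwise products. They are therefore absolutely continuous. For almost every $t$, the function $I(\f(\cdot))$ is differentiable at $t$ and $\dot\f(x,t)$ exists for almost every $x$. Apply \eqref{eq:I} to $u=\f(t)$ and $v=\f(t')$, divide by $t'-t$, and let $t'\to t$ from each side. Dominated convergence gives the first equality. The second follows from the definition of $c$.
\end{proof}

\subsection{The twisted J-operator}
For a positive $(1,1)$-form $\chi$ put
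\[
F_\theta(\chi)=\tr_\chi\theta+\beta\frac{\om^n}{\chi^n},\qquad P_\theta(\chi)=\tr_\chi\theta-\mu_{\min}(\theta,\chi),
\]
where $\mu_{\min}(\theta,\chi)$ is the least eigenvalue of $\theta$ with respect to $\chi$. The function $F_\theta$ is convex and non-increasing in $\chi$, and non-decreasing in $\theta$. Diagonalizing $\theta$ with respect to $\hat\om$ shows that \eqref{eq:cone} is equivalent to $P_\theta(\hat\om)<c$ on $X$.

Condition \eqref{eq:cone} implies $\Omega\ne\emptyset$. Indeed, if $\Omega=\emptyset$, then $\beta=0$ and $\tr_{\hat\om}\theta=P_\theta(\hat\om)<c$ everywhere, whereas $c$ is the $\hat\om^n$-average of $\tr_{\hat\om}\theta$.

\begin{lemma}\label{lem:comp}
Let $\psi$ be a weak solution and let $U\subset X$ be open, possibly $U=X$. Let $v$ be smooth on $\overline U\times[t_1,t_2]$, with $\om_v>0$ and $\dot v\leq c-F_\theta(\om_v)$. If $v\leq\psi$ on $(\overline U\times\{t_1\})\cup(\p U\times[t_1,t_2])$, then $v\leq\psi$ on $U\times[t_1,t_2]$.
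\end{lemma}

\begin{proof}
Let $\rho\leq0$ be an $\om$-psh function which is smooth off $Z$ and tends to $-\infty$ along $Z$ \cite[Lemma 2.1]{DeP}. Fix $\eta>0$. Choose $\kappa>0$ with $F_\theta((1-2\kappa)\om_v)\leq F_\theta(\om_v)+\eta/2$, and let $\delta>0$ satisfy $\delta\om\leq\kappa\om_v$. Put
\[
w=\psi-v-\delta\rho+\eta(t-t_1).
\]
Then $\dd w\leq\om_\psi-(1-\kappa)\om_v$ off $Z$. At almost every point one of the following holds:
\begin{itemize}
\item $\om_\psi\geq(1-2\kappa)\om_v$, in which case $\dot\psi=c-F_\theta(\om_\psi)\geq\dot v-\eta/2$ and $\dot w\geq\eta/2$;
\item $\dd w$ has an eigenvalue less than $-\kappa$ with respect to $\om_v$.
\end{itemize}

The function $w$ is continuous off $Z$, tends to $+\infty$ along $Z$, and is non-negative on the parabolic boundary. If it is negative somewhere, it has a minimum at some $(x_0,t_0)$ with $x_0\in U\setminus Z$ and $t_0>t_1$. Near this point $\dot w$ and $D^2w$ are bounded. For $\tau>0$, apply the parabolic ABP inequality (\cite{Tso}, \cite[Chapter VII]{Lie}) to $w+\tau(|x-x_0|^2/2+t_0-t)$ on a small backward cylinder. It shows that the lower contact set has positive measure. On that set $\dot w\leq\tau$ and $D^2w\geq-\tau\,\mathrm{Id}$ almost everywhere. For small $\tau$ this contradicts both alternatives.

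Thus $w\geq0$. Letting $\delta\to0$ and then $\eta\to0$ gives $v\le\psi$ off $Z$, hence everywhere by upper semicontinuity of $\psi(t)$.
\end{proof}

\subsection{A factorization lemma}
We use the matrix Fej\'er--Riesz theorem on the real line (\cite{Ros}; see \cite[Proposition 8]{SS}): \emph{if an $n\times n$ complex matrix polynomial is Hermitian and positive semi-definite at every real $s$, then it equals $Q(s)Q(s)^*$ for $s\in\mathbb R$, where $Q$ is an $n\times n$ complex matrix polynomial.} Below, $|\cdot|$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:FR}
Let $\Theta(s)$, $|s|\leq1$, be a $C^4$ family of positive semi-definite Hermitian matrices with $|\Theta^{(k)}|\leq M$ for $0\le k\leq4$. There is a matrix polynomial $Q$ of degree at most two, with coefficients bounded by $C(n)\sqrt M$, such that
\[
Q(0)=\Theta(0)^{1/2},\qquad \Theta(s)=Q(s)Q(s)^*+O(s^4).
\]
\end{lemma}

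\begin{proof}
Let $\tilde\Theta(s)=\sum_{k=0}^3\Theta^{(k)}(0)s^k/k!+3Ms^4\,\mathrm{Id}$. For $|s|\leq1$, Taylor's formula gives $\tilde\Theta(s)\geq\Theta(s)\geq0$. For $|s|\geq1$ we have $\tilde\Theta(s)\geq0$ because $1+1+\frac12+\frac16<3$. Hence $\tilde\Theta=QQ^*$ for a matrix polynomial $Q$.

Since $|Q(s)|^2=\tr\tilde\Theta(s)$, the degree of $Q$ is at most two and $|Q|\leq C(n)\sqrt M$ on $[-1,1]$. This bounds the coefficients. Finally $Q(0)Q(0)^*=\Theta(0)$, so by polar decomposition $Q(0)U=\Theta(0)^{1/2}$ for some unitary $U$. Replace $Q$ by $QU$.
\end{proof}

\section{Uniform estimates}\label{sect:est}

\subsection{The approximating flows}
As in \cite{SW13,To}, set $\theta_\e=\theta+\e\om$ and $c_\e=c+n\e$. We take $\e\in[0,1]$ with $\e+\beta>0$, so $\e=0$ is allowed when $\beta>0$. Fix $g\in C^\infty(X)$ with $0\leq g\leq1$, and consider
\begin{equation}\label{eq:approx}
\dot\f=c_\e+g-a(t)-F_{\theta_\e}(\om_\f),\qquad a(t)=\frac1{[\om]^n}\int_Xg\,\om_\f^n,\qquad\f(0)=\f_0 .
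\end{equation}
The main case is $g=0$, and we then denote the solution by $\f_\e$. A non-zero $g$ is needed only in Lemma \ref{lem:exp}.

The function $\f+\int_0^ta$ solves the same equation without $a(t)$, and that equation is strictly parabolic. So \eqref{eq:approx} has a smooth solution in $\HH$ on a maximal interval $[0,T_{\max})$. The choice of $a$ gives
\begin{equation}\label{eq:cons}
\int_X\dot\f\,\om_\f^n=0,\qquad I(\f(t))=I(\f_0).
\end{equation}
A constant is \emph{uniform} if it is independent of $\e$ and $t$. Such constants are denoted by $C$. Constants $C_T$ may also depend on an upper bound $T$ for $t$.

Write $\chi=\om_\f$, $F=F_{\theta_\e}(\chi)$, $\nu=\beta\om^n/\chi^n$ and $\La=\tr_\om\chi$. We identify a $(1,1)$-form $\alpha$ with its matrix $(\alpha_{i\bar j})$, and let $H,\Theta$ be the matrices of $\chi,\theta_\e$. Define
\[
\langle\LL,\alpha\rangle=-\frac{d}{ds}\Big|_{s=0}F_{\theta_\e}(\chi+s\alpha)=\tr(H^{-1}\Theta H^{-1}\alpha)+\nu\tr(H^{-1}\alpha).
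\]
The linearized operator is $\LL v=\langle\LL,\dd v\rangle$. For a $(1,0)$-covector $\zeta$ let $|\zeta|_\LL^2=\langle\LL,i\zeta\wedge\bar\zeta\rangle$. The trace and the least eigenvalue of $\LL$ are
\[
\TT=\langle\LL,\om\rangle,\qquad m=\min_{|\zeta|_\om=1}|\zeta|^2_\LL .
\]
By convexity, every positive form $\chi'$ satisfies
\begin{equation}\label{eq:convex}
\langle\LL,\chi'-\chi\rangle\geq F_{\theta_\e}(\chi)-F_{\theta_\e}(\chi').
\end{equation}

\subsection{Estimate for the time derivative}

\begin{lemma}\label{lem:t}
We have $F+|\dot\f|\leq C$. Consequently
\[
\theta_\e\leq C\chi,\qquad\nu\leq C,\qquad\langle\LL,\chi\rangle\leq C,\qquad m\leq C/\La .
\]
\end{lemma}

\begin{proof}
Differentiating in time gives $\heat(g-F)=0$, so $F$ is bounded by the maximum principle. For the last two bounds, note that $m\La\leq\langle\LL,\chi\rangle=\tr_\chi\theta_\e+n\nu\leq nF$.
\end{proof}

\subsection{Differentiating the equation}
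Fix $x_0\in X$ and holomorphic normal coordinates $z$ for $\om$ centred at $x_0$. These can be chosen with bounds independent of $x_0$. Let $V=v+\bar v$, where $v$ is a holomorphic vector field whose components are affine in $z$, with coefficients bounded by a constant $b$. The local flow $\Phi_s$ of $V$ is holomorphic.

Let $H(s),\Theta(s),G(s)$ be the matrices at $x_0$ of $\Phi_s^*\chi$, $\Phi_s^*\theta_\e$, $\Phi_s^*\om$. Primes denote derivatives at $s=0$. At $s=0$ put
\[
S=H^{-1}\Theta^{1/2},\qquad R=\nu^{1/2}H^{-1/2}.
\]
These matrices do not depend on $V$. They satisfy $\langle\LL,\alpha\rangle=\tr(S^*\alpha S)+\tr(R^*\alpha R)$ and $\TT=|S|^2+|R|^2$.

\begin{lemma}\label{lem:key}
There are a uniform constant $C=C(b)$ and a matrix $Q_V$ with $|Q_V|\leq C$ such that, at $x_0$,
\begin{equation}\label{eq:key}
VVF\geq-\langle\LL,H''\rangle+2|H^{-1/2}(H'S-Q_V)|^2+|H^{-1/2}H'R|^2-C(1+\TT).
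\end{equation}
Moreover, at $x_0$,
\begin{equation}\label{eq:VV}
|\heat(V\f)|\leq C(1+\TT),\qquad\heat(VV\f)\leq C(1+\TT).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
F(\Phi_s(x_0))=\tr\big(H(s)^{-1}\Theta(s)\big)+\nu(s),\qquad\nu(s)=\beta\,\frac{\det G(s)}{\det H(s)} .
\]
On an interval $|s|\le s_0(b)$, the family $\Theta(s)$ is semi-positive and bounded in $C^4$. After rescaling $s$, Lemma \ref{lem:FR} gives $Q(s)$ with $Q(0)=\Theta^{1/2}$ and $|Q'|+|Q''|\leq C$, such that $\tr(H^{-1}\Theta)$ and $\tr(Q^*H^{-1}Q)$ have the same $2$-jet at $s=0$. Therefore
\begin{align*}
\big(\tr H^{-1}\Theta\big)'&=2\operatorname{Re}\tr(S^*Q')-\tr(S^*H'S),\\
\big(\tr H^{-1}\Theta\big)''&=2\operatorname{Re}\tr(S^*Q'')+2\tr\big((Q')^*H^{-1}Q'\big)-4\operatorname{Re}\tr\big((Q')^*H^{-1}H'S\big)\\
&\qquad+2\tr(S^*H'H^{-1}H'S)-\tr(S^*H''S)\\
&=2\operatorname{Re}\tr(S^*Q'')+2|H^{-1/2}(H'S-Q')|^2-\tr(S^*H''S).
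\end{align*}
With $l(s)=\log\det G(s)$, we also have
\begin{align*}
\nu'&=\nu\,l'-\tr(R^*H'R),\\
\nu''&=\nu\big(l'-\tr H^{-1}H'\big)^2+\nu\,l''+|H^{-1/2}H'R|^2-\tr(R^*H''R).
\end{align*}
Since $|S|\leq\TT^{1/2}$ and $\nu\leq C$, this proves \eqref{eq:key} with $Q_V=Q'$. It also gives $|VF+\langle\LL,H'\rangle|\leq C(1+\TT)$.

As $\Phi_s$ is holomorphic, $\Phi_s^*\chi=\Phi_s^*\om+\dd(\f\circ\Phi_s)$. Hence $H'=G'+\dd(V\f)$ and $H''=G''+\dd(VV\f)$, where $G',G''$ are bounded. Applying $V$ and $VV$ to \eqref{eq:approx} now gives \eqref{eq:VV}.
\end{proof}

\subsection{A barrier}
When \eqref{eq:cone} holds, write $\hat\om=\om_{\hat u}$, and fix $\delta,\e_0\in(0,1]$ such that $P_{\theta_\e}(\hat\om)\leq c-3\delta$ for $\e\leq\e_0$. We speak of the \emph{cone case} when \eqref{eq:cone} holds, $\e\leq\e_0$ and $g\leq\delta$.

\begin{lemma}\label{lem:barrier}
There are uniform constants $N,M>0$ such that
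\begin{equation}\label{eq:barrier}
\heat w\geq1+\TT-Mm
\end{equation}
holds for $w=\f+Nt$. In the cone case it also holds for $w=N(\f-\hat u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:t}, $\heat\f=\dot\f-\langle\LL,\chi\rangle+\TT\geq\TT-C$. This is the first assertion.

In the cone case, fix a point and choose $\zeta$ with $|\zeta|_{\hat\om}=1$ and $|\zeta|^2_\LL\leq Cm$. For $0<\kappa<1/2$ and $K>1$ put $\chi'=(1-\kappa)\hat\om+K\,i\zeta\wedge\bar\zeta$. This form is diagonal in an $\hat\om$-unitary coframe starting with $\zeta$. Any $n-1$ diagonal entries of $\theta_\e$ in this coframe have sum at most $P_{\theta_\e}(\hat\om)$. So
\[
F_{\theta_\e}(\chi')\leq\frac{c-3\delta}{1-\kappa}+\frac CK\leq c-2\delta
\]
for suitable uniform $\kappa$ and $K$. Using \eqref{eq:convex} and $a\leq\delta$, we obtain
\begin{align*}
\heat(\f-\hat u)&=c_\e+g-a-F+\langle\LL,\chi'-\chi\rangle+\kappa\langle\LL,\hat\om\rangle-K|\zeta|_\LL^2\\
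&\geq\delta+\kappa\langle\LL,\hat\om\rangle-CKm .
\end{align*}
Multiplying by a large $N$ gives \eqref{eq:barrier}.
\end{proof}

In the cone case we always use the second choice of $w$.

\subsection{Laplacian and $C^0$ estimates}

\begin{lemma}\label{lem:log}
We have $\heat\log(1+\La)\leq C(1+\TT)$.
\end{lemma}

\begin{proof}
Use normal coordinates $z_k=x_k+iy_k$ in which $H=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ at $x_0$. Apply \eqref{eq:key} to the fields $\p_{x_k}$ and $\p_{y_k}$, sum, and divide by $4$. For matrices $Y_1,Y_2$ and $Y=(Y_1+iY_2)/2$ one has $|Y_1|^2+|Y_2|^2\geq2|Y|^2$. If $Y_1,Y_2$ are Hermitian, as the matrices $H^{-1/2}H'R$ are, then $|Y_1|^2+|Y_2|^2=4|Y|^2$. Hence
\begin{equation}\label{eq:lapF}
\sum_kF_{k\bar k}\geq-\sum_k\langle\LL,\p_k\p_{\bar k}H\rangle+\sum_k\big|H^{-1/2}\big((\p_{\bar k}H)E-A_k\big)\big|^2-C(1+\TT),
\end{equation}
where $E=(S,R)$ and $A_k=\big(\frac12(Q_{\p_{x_k}}+iQ_{\p_{y_k}}),0\big)$ are $n\times2n$ matrices, and $|A_k|\leq C$.

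Let $p_k$ and $q_k$ be the $k$-th rows of $(\p_{\bar k}H)E$ and $A_k$. Since $\chi$ is closed, $\p_{\bar k}\chi_{k\bar j}=\p_{\bar j}\chi_{k\bar k}$. Thus $\sum_kp_k=(\La_{\bar1},\dots,\La_{\bar n})E$, whose norm is $|\p\La|_\LL$. Writing $\sum p_k=\sum(p_k-q_k)+\sum q_k$ and using Cauchy--Schwarz, we get
\[
\frac{|\p\La|_\LL^2}{1+\La}\leq\sum_k\frac{|p_k-q_k|^2}{\lambda_k}+\Big|\sum_kq_k\Big|^2\leq\sum_k\big|H^{-1/2}\big((\p_{\bar k}H)E-A_k\big)\big|^2+C .
\]
Closedness also gives $\p_i\p_{\bar j}\chi_{k\bar k}=\p_k\p_{\bar k}\chi_{i\bar j}$. Therefore
\[
\LL\La\geq\sum_k\langle\LL,\p_k\p_{\bar k}H\rangle-C\La\TT,
\]
where the last term comes from the curvature of $\om$. Since $\p_t\La=\sum_k(g-F)_{k\bar k}$, inequality \eqref{eq:lapF} yields
\[
\heat\La\leq-\frac{|\p\La|^2_\LL}{1+\La}+C(1+\La)(1+\TT).
\]
The lemma follows, because $\heat\log(1+\La)=\frac{\heat\La}{1+\La}+\frac{|\p\La|_\LL^2}{(1+\La)^2}$.
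\end{proof}

\begin{lemma}\label{lem:lap}
For $t\le T$, $t<T_{\max}$, we have $|\f|+|\nabla\f|+\La\leq C_T$. In the cone case the constant is uniform.
\end{lemma}

\begin{proof}
It suffices to work on $[0,T]$ with $T<T_{\max}$. By Lemmas \ref{lem:t}, \ref{lem:barrier} and \ref{lem:log}, for a large uniform $A$,
\[
\heat\big(\log(1+\La)-Aw\big)\leq-1+AMm\leq-1+C/\La .
\]
So $\La\leq C$ at a maximum point of $\log(1+\La)-Aw$ on $X\times[0,T]$, and
\begin{equation}\label{eq:exp}
1+\La\leq C\exp\Big(A\big(w-\min_{X\times[0,T]}w\big)\Big).
\end{equation}
Since $|\dot\f|\leq C$, this gives $|\f|+\La\leq C_T$. Elliptic estimates for $\Delta_\om$ then bound the gradient. It remains to bound $|\f|$ uniformly in the cone case.

Let $\mu=\min_{X\times[0,T]}\f=\f(x_0,t_0)$. In the cone case, \eqref{eq:exp} gives $\La\leq Ce^{A'(\f-\mu)}$ with $A'=AN$. The function $v=e^{-A'(\f(t_0)-\mu)}$ satisfies $0<v\leq1=v(x_0)$ and
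\[
\dd v\geq-A'v\chi\geq-C\om .
\]
By the sub-mean value inequality, the average of $v$ over a coordinate ball of radius $r$ about $x_0$ is at least $1-Cr^2$. Fix a uniform $r$ with $Cr^2\leq1/2$. Then $v\geq1/4$ on at least a quarter of this ball. So $\f(t_0)\leq\mu+C$ on a set whose volume is uniformly bounded below.

The $L^1$ bound for $\sup_X\f(t_0)-\f(t_0)$ now gives $\sup_X\f(t_0)\leq\mu+C$. On the other hand $\sup_X\f(t_0)\geq I(\f_0)$ by \eqref{eq:cons}. Hence $\mu\geq-C$. Finally, \eqref{eq:I} with $u=\mu$ and $v=\f(t)\geq\mu$ gives, for $t\leq T$,
\[
\frac1{[\om]^n}\int_X(\f(t)-\mu)\,\om^n\leq(n+1)\big(I(\f_0)-\mu\big)\leq C .
\]
Using the $L^1$ bound once more, we obtain $\sup_X\f(t)\leq C$.
\end{proof}

\subsection{$C^{1,1}$ estimate}
Let $\nabla$ be the Levi-Civita connection of $\om$.

\begin{lemma}\label{lem:hess}
For $t\le T$, $t<T_{\max}$, we have $|\nabla^2\f|\leq C_T$. In the cone case the constant is uniform.
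\end{lemma}

\begin{proof}
Again take $T<T_{\max}$. In this proof $C$ may depend on the bounds of Lemma \ref{lem:lap} and on the resulting bounds for $|w|+|\nabla w|$. Since $\Delta_\om\f\geq-n$, it suffices to bound $\nabla^2\f$ from above.

There is $C_1$, depending only on $\om$, such that $\dd\log|\xi|^2\leq C_1\om$ at the centre of normal coordinates, for every non-zero real vector field $\xi$ with constant coefficients. Put $A=C_1+1$ and
\[
K=\max\,e^{-Aw}\big(\nabla^2\f(\xi,\xi)+|\nabla\f|^2\big),
\]
where the maximum is over $t\in[0,T]$ and all unit real tangent vectors $\xi$. Suppose it is attained at $(x_0,t_0,\xi)$. We may assume $K>0$ and $t_0>0$. We must bound $\lambda:=Ke^{Aw(x_0,t_0)}$.

In normal coordinates at $x_0$, write $\xi=v_0+\bar v_0$ with $v_0$ of type $(1,0)$, and extend $v_0$ with constant coefficients. Set
\[
\ell(z)=-A\sum_j\p_jw(x_0,t_0)\,z_j,\qquad v=(1+\ell)v_0,\qquad V=v+\bar v .
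\]
The coefficients of $v$ are bounded, so Lemma \ref{lem:key} applies to $V$. We have $|V|^2=|1+\ell|^2|\xi|^2$. By the choice of $\ell$, the spatial gradient of $|V|^2e^{Aw}$ vanishes at $(x_0,t_0)$. Since $\log|1+\ell|^2$ is pluriharmonic, \eqref{eq:barrier} gives at this point
\begin{equation}\label{eq:h1}
\heat\big(K|V|^2e^{Aw}\big)=\lambda\,\heat\big(Aw+\log|\xi|^2\big)\geq\lambda(1+\TT-AMm).
\end{equation}

Let $\f_\alpha$, $1\le\alpha\le 2n$, be the derivatives of $\f$ in the real coordinates. We can write
\[
\nabla^2\f(V,V)+|V|^2|\nabla\f|^2=VV\f+\Pi(x,D\f),\qquad\Pi(x,p)=|V|^2|p|_\om^2-p(\nabla_VV).
\]
The derivatives of $\Pi$ up to order two are bounded for bounded $p$, and at $x_0$ its Hessian in $p$ is a fixed positive multiple of the identity. Apply the chain rule, the first inequality of \eqref{eq:VV} for the coordinate fields, and Cauchy--Schwarz for the mixed terms. At $(x_0,t_0)$ this gives
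\begin{equation}\label{eq:h2}
\begin{split}
\heat\Pi(x,D\f)&\leq C(1+\TT)+C\TT^{1/2}\sum_\alpha|\p\f_\alpha|_\LL-C^{-1}\sum_\alpha|\p\f_\alpha|_\LL^2\\
&\leq C(1+\TT)-C^{-1}m|\nabla^2\f|^2 ,
\end{split}
\end{equation}
with a larger $C$ in the second line.

The function $VV\f+\Pi(x,D\f)-K|V|^2e^{Aw}$ is non-positive near $x_0$ for $t\leq t_0$, and vanishes at $(x_0,t_0)$. So \eqref{eq:VV}, \eqref{eq:h1} and \eqref{eq:h2} imply
\[
0\leq(C-\lambda)(1+\TT)+m\big(AM\lambda-C^{-1}|\nabla^2\f|^2\big).
\]
As $|\nabla^2\f|\geq\lambda-|\nabla\f|^2\geq\lambda-C$, the right-hand side is negative for large $\lambda$. Hence $\lambda\leq C$.
\end{proof}

We collect the estimates obtained so far.

\begin{proposition}\label{prop:est}
The solution of \eqref{eq:approx} exists for all time. It satisfies $|\dot\f|\leq C$, and $\|\f(t)\|_{C^2(X)}\leq C_T$ for $t\leq T$. For compact $K\subset\Omega$, $\tau>0$ and $k\ge0$, there are bounds independent of $\e$ on $K\times[\tau,T]$ for $\tr_{\om_{\f_\e}}\om$ and for all derivatives of $\f_\e$ of order at most $k$. In the cone case all these bounds are independent of $T$.
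\end{proposition}

\begin{proof}
Lemma \ref{lem:t} gives $\chi\geq\theta_\e/C$ and $\chi^n\geq\beta\om^n/C$, and Lemma \ref{lem:lap} gives $\chi\leq C_T\om$. So $\chi$ and $\LL$ are bounded above and below on compact subsets of $\Omega$, independently of $\e$. For fixed $\e$ with $\e+\beta>0$, the same holds on all of $X$. The equation for $\f+\int_0^ta$ is concave in the Hessian, which is bounded by Lemma \ref{lem:hess}. The parabolic Evans--Krylov and Schauder estimates \cite[Chapters IV and XIV]{Lie} give the higher order bounds. For fixed $\e$ these hold on all of $X$, so $T_{\max}=\infty$.
\end{proof}

\subsection{Exponential decay}

\begin{lemma}\label{lem:exp}
Assume \eqref{eq:cone} and $\e\leq\e_0$. There are uniform constants $C,\kappa>0$ such that $|\dot\f_\e|\leq Ce^{-\kappa t}$ on $X\times[0,\infty)$.
\end{lemma}

\begin{proof}
Since $\Omega\neq\emptyset$, we can fix concentric coordinate balls $B\Subset B'\Subset\Omega$. Choose $g\in C_c^\infty(B)$ with $0\leq g\leq\delta$ and $g\not\equiv0$. Let $\psi$ solve \eqref{eq:approx} with this $g$, and let $a(t)$ be the corresponding function. By Lemma \ref{lem:t}, $\om_\psi^n\geq\om^n/C$ on $B$, so $a(t)\geq a_0$ for a uniform $a_0>0$.

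Let $\LL$ be the linearized operator along $\f_\e$, and put $W=\f_\e-\psi$. Lemma \ref{lem:lap} gives $|W|\leq C_1$ with $C_1>0$ uniform. By \eqref{eq:convex},
\begin{equation}\label{eq:W}
\heat W=a-g+F_{\theta_\e}(\om_\psi)-F_{\theta_\e}(\om_{\f_\e})+\langle\LL,\om_\psi-\om_{\f_\e}\rangle\geq a_0-g .
\end{equation}
Set $T_1=4C_1/a_0$. We claim that there is a uniform $\sigma\in(0,1)$ such that every smooth solution of $\heat v=0$ on $X\times[t_0,\infty)$ satisfies
\begin{equation}\label{eq:osc}
\osc_Xv(t_0+2+T_1)\leq(1-\sigma)\osc_Xv(t_0).
\end{equation}

Normalize so that $v(t_0)$ has minimum $0$ and maximum $1$. Then $0\leq v\leq1$ at all later times. Replacing $v$ by $1-v$ if necessary, we may assume that $v(t_0+1)\geq1/2$ at the centre of $B$. Put $t_1=t_0+2$. On $B'$ the operator $\LL$ is elliptic with uniform constants. The Krylov--Safonov Harnack inequality \cite[Chapter VII]{Lie} therefore gives a uniform $\sigma>0$ with
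\[
v\geq2\sigma\quad\text{on }\overline B\times[t_1,t_1+T_1].
\]
On $X\times[t_1,t_1+T_1]$ consider
\[
\underline v=\frac{2\sigma}{a_0T_1}\big(a_0(t-t_1)-W-C_1\big).
\]
We have $\underline v(t_1)\leq0$ and $\underline v\leq2\sigma$. By \eqref{eq:W}, $\heat\underline v\leq0$ outside $B$. The maximum principle on $X\setminus B$ gives $v\geq\underline v$ there, and the same inequality already holds on $B$. Since $\underline v(t_1+T_1)\geq\sigma$, this proves \eqref{eq:osc}.

Iterating \eqref{eq:osc} for $v=\dot\f_\e$ gives $\osc_X\dot\f_\e(t)\leq Ce^{-\kappa t}$. By \eqref{eq:cons}, $\dot\f_\e(t)$ vanishes somewhere, and the lemma follows.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Proposition \ref{prop:est}, along a sequence $\e\to0$ the functions $\f_\e$ converge to a function $\f$. The convergence is locally uniform on $X\times[0,\infty)$ and smooth on compact subsets of $\Omega\times(0,\infty)$. The pairs $(\dot\f_\e,\om_{\f_\e})$ converge weakly in $L^2_{loc}$. The limit satisfies (i) and (ii), as well as (a) and (b) of Definition \ref{def:weak} with $Z=\emptyset$. By \eqref{eq:cons}, $I(\f(t))=I(\f_0)$.

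We check (c). Fix $\eta>0$. At each point of $X$, the pairs $(\tau,\chi)$ with
\[
\chi\geq0,\qquad\tau+F_\theta(\chi+\eta\om)\leq c+\eta
\]
form a closed convex set. It contains $(\dot\f_\e,\om_{\f_\e})$ once $n\e\leq\eta$. By Mazur's lemma it contains $(\dot\f,\om_\f)$ almost everywhere. Multiplying by $(\om_\f+\eta\om)^n$ and letting $\eta\to0$, we get
\[
(c-\dot\f)\,\om_\f^n-n\,\om_\f^{n-1}\wedge\theta-\beta\om^n\geq0\quad\text{almost everywhere.}
\]
Since $I(\f(t))$ is constant, Lemma \ref{lem:I} shows that the left-hand side has integral zero for almost every $t$. Hence it vanishes almost everywhere, and $\f$ is a weak solution.

Let $\psi$ be any weak solution with $\psi(0)=\f_0$. Since $F_{\theta_\e}\geq F_\theta$, Lemma \ref{lem:comp} applies with $U=X$ and $v=\f_\e-n\e t$. In the limit it gives $\f\leq\psi$. By Lemma \ref{lem:I}, $I(\psi(t))=I(\f_0)=I(\f(t))$, so $\psi=\f$ by \eqref{eq:strict}. This proves uniqueness, and shows that the whole family $\f_\e$ converges to $\f$.

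If $\beta>0$, Proposition \ref{prop:est} applies with $\e=0$ and gives a smooth solution in $\HH$ for all time. By uniqueness it equals $\f$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Assume \eqref{eq:cone}. We have seen that $\Omega\ne\emptyset$, and (i) follows from Proposition \ref{prop:est}.

\medskip\noindent
\emph{Convergence.} Fix $\e\in(0,\e_0]$. The higher order estimates for $\f_\e$ hold on all of $X$, uniformly for $t\geq1$, with constants depending on $\e$. By Lemma \ref{lem:exp}, $\f_\e(t)-I(\f_0)$ therefore converges smoothly to some $u_\e\in\HH$ with $F_{\theta_\e}(\om_{u_\e})=c_\e$ and $I(u_\e)=0$. By the strong maximum principle these conditions determine $u_\e$, so it does not depend on $\f_0$. Moreover
\[
|\f_\e(t)-I(\f_0)-u_\e|\leq Ce^{-\kappa t}
\]
with uniform constants. Since $\f_\e(t)\to\f(t)$ uniformly for each $t$, the family $u_\e$ is uniformly Cauchy as $\e\to0$. Its limit $u$ is independent of $\f_0$ and satisfies
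\[
I(u)=0,\qquad|\f(t)-I(\f_0)-u|\leq Ce^{-\kappa t}.
\]
This proves (ii), with $\f_\infty=u+I(\f_0)$. Interpolation with the bounds of Proposition \ref{prop:est} gives (iii), and the same bounds give the regularity stated in (iv). Equation \eqref{eq:J} follows from the equation for $u_\e$, because Bedford--Taylor products are continuous under uniform convergence.

\medskip\noindent
\emph{Uniqueness of the stationary solution.} Let $\psi$ be a time-independent weak solution. Adding a constant, we may assume $\psi\geq0$. With $\rho$ as in the proof of Lemma \ref{lem:comp}, the functions $\max\{(1-\eta)\psi+\eta\rho,0\}$ are continuous and $\om$-psh, and they increase to $\psi$ off $Z$ as $\eta\downarrow0$. Approximating them uniformly from below, we find $\f_0^j\in\HH$ with $\f_0^j\leq\psi$ and $I(\f_0^j)\to I(\psi)$.

By Lemma \ref{lem:comp}, applied as in the previous proof, the flow starting from $\f_0^j$ stays below $\psi$. Hence $u+I(\f_0^j)\leq\psi$, and so $u+I(\psi)\leq\psi$. By \eqref{eq:strict}, equality holds.

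\medskip\noindent
\emph{The converse.} Assume that $\Omega\neq\emptyset$ and that (i), (ii) hold for all $\f_0$. Since $I$ is conserved, the limit of the flow is $u+I(\f_0)$ for a fixed continuous $\om$-psh function $u$ with $I(u)=0$. Fix a ball $B\Subset\Omega$. By (i) and Lemma \ref{lem:t}, $\om_{\f(t)}\geq\om/C$ on $B$ for all $t>0$. So $\om_u\geq\om/C$ on $B$. We can therefore choose $f\in C_c^\infty(B)$ with $f\geq0$, $f\not\equiv0$ and $u+f\in PSH(X,\om)$.

By \eqref{eq:strict}, $\sigma:=I(u+f)/4$ is positive. Choose $\f_0\in\HH$ with $|\f_0-u-f|\leq\sigma$. Then $I(\f_0)\geq3\sigma$, so the flow starting from $\f_0$ satisfies $\f_\infty-\f_0\geq2\sigma-f$. For $T$ large, and then for $\e$ small depending on $T$, it follows that
\[
\f_\e(T)-n\e T-\f_0\geq\sigma-f .
\]
Consider the K\"ahler form $\hat\om=\frac1T\int_0^T\om_{\f_\e(t)}\,dt\in[\om]$. By convexity,
\[
F_\theta(\hat\om)\leq\frac1T\int_0^T(c+n\e-\dot\f_\e)\,dt\leq c+\frac{f-\sigma}T .
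\]
Outside $B$ this gives $P_\theta(\hat\om)\leq F_\theta(\hat\om)<c$.

As $\e\to0$, the form $\hat\om$ converges uniformly on $\overline B$ to $\frac1T\int_0^T\om_{\f(t)}dt$, by Proposition \ref{prop:est} and dominated convergence. By (i), after decreasing $\e$ we have $\hat\om\leq C\om$ on $\overline B$, with $C$ independent of $T$. Since $\overline B\subset\Omega$, on $\overline B$ we get
\[
F_\theta(\hat\om)-P_\theta(\hat\om)=\mu_{\min}(\theta,\hat\om)+\beta\frac{\om^n}{\hat\om^n}\geq\sigma'
\]
with $\sigma'>0$ independent of $T$. If $T>\sup f/\sigma'$, then $P_\theta(\hat\om)<c$ on $\overline B$ as well. This is \eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\beta>0$. If \eqref{eq:cone} holds, Theorem \ref{thm:conv} gives a solution in $\HH$, because $\Omega=X$. Conversely, a solution $u\in\HH$ satisfies $P_\theta(\om_u)\leq\tr_{\om_u}\theta<c$.

Now let $\beta\geq0$ and assume \eqref{eq:cone}. For any $\f_0\in\HH$ we have $\J^{\theta_\e}_{\om,\beta}(\f_0)\geq\J^{\theta_\e}_{\om,\beta}(u_\e)$, since the functional decreases along $\f_\e$ and is unchanged by adding constants. Letting $\e\to0$ gives $\J^\theta_{\om,\beta}(\f_0)\geq\J^\theta_{\om,\beta}(u)$. As $u$ is a uniform limit of elements of $\HH$, this lower bound is the infimum.
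\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\mathbb T=\mathbb C/(\mathbb Z+i\mathbb Z)$, $X=\mathbb T^n$, $\om_j=\frac i4dz_j\wedge d\bar z_j$ and $\om=\sum\om_j$. Let $f=f(z_1)\geq0$ be smooth with mean $b>0$, and take
\[
\theta=f\om_1+\om_2+\dots+\om_n,\qquad\f_0=0 .
\]
Then $c=b+n-1$. With respect to $\hat\om=\frac{f+1}{b+1}\om_1+\om_2+\dots+\om_n$, one eigenvalue of $\theta$ is less than $b+1$ and the others equal $1$. So \eqref{eq:cone} holds. By uniqueness, $\f$ is the pull-back of the weak solution on $\mathbb T$ of
\[
(b-\dot\f)(1+\Delta\f)=f,\qquad z_1=x+iy,\quad\Delta=\p_x^2+\p_y^2 .
\]
We may thus assume $n=1$.

\medskip\noindent
\emph{First example.} Let $f=f(x)$ vanish on the closure of $U=(-\frac14,\frac14)$. By uniqueness $\f$ is independent of $y$. Put $w=bt-\f$. Since $\dot\f_\e\leq b+\e$, the function $w$ is non-negative and non-decreasing in $t$. Also $w_{xx}\leq1$. Applying Lemma \ref{lem:comp} to $v=bt-q(x)$ gives the following statement.

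\smallskip
$(*)$ If $U'\subset U$ is an interval, $q$ is a quadratic polynomial with $q''<1$, and $w\leq q$ on the parabolic boundary of $U'\times[t_1,t_2]$, then $w\leq q$ on $U'\times[t_1,t_2]$.

\smallskip
Suppose $w(x_0,t)>0$ with $x_0\in U$, and let $U'$ be a small interval about $x_0$. For $0\le\eta<1$, let $q_\eta$ satisfy $q_\eta''=1-\eta$ and agree with $w(\cdot,t)$ on $\p U'$. If $U'$ is small enough, then $q_\eta>0=w(\cdot,0)$ on $U'$ for all such $\eta$. By $(*)$ on $U'\times[0,t]$, we have $w(\cdot,t)\leq q_\eta$ for $\eta>0$, and hence $w(\cdot,t)\leq q_0$. The reverse inequality holds because $w(\cdot,t)-q_0$ is concave. Therefore $w_{xx}=1$ wherever $w>0$ in $U$.

Let $t_*\geq0$ be the last time at which $w$ vanishes identically on $U$. It is finite because $\f$ is bounded. For $t>t_*$ close to $t_*$, we have $w\leq1/256$ on $\p U\times[t_*,t]$. Then $(*)$ with $q=(x-x_1)^2/4$ shows that $w(x_1,t)=0$ for $|x_1|\leq1/8$. However, $w(\cdot,t)>0$ somewhere in $U$. If $w(\cdot,t)$ were $C^2$, then on $U$ the continuous function $w_{xx}$ would equal $1$ on the closure of $\{w>0\}$ and $0$ elsewhere, and it would take both values. This is impossible.

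\medskip\noindent
\emph{Second example.} Let $f=\sin^2\pi x+\sin^2\pi y$ and $D=\{z_1=0\}$. Take $h$ to be the pull-back of a metric on $\mathcal O_{\mathbb T}(\{0\})$ whose curvature is negative near $0$. Then \eqref{eq:div} holds with $\gamma=1$ and small $\varepsilon_0,C_0$.

Suppose that $\f\in C^\infty(X\times[0,\infty))$, and let $k(t)=1+\Delta\f(0,t)$. As long as $k(t)>0$, we have $\dot\f=b-f/(1+\Delta\f)$ near $z_1=0$. Since $f$ and $df$ vanish at $0$,
\[
k'=-\frac{\Delta f(0)}k=-\frac{4\pi^2}k,\qquad\text{so}\qquad k(t)=\sqrt{1-8\pi^2t}.
\]
Thus $k'$ is unbounded as $t\uparrow1/(8\pi^2)$, a contradiction.
\end{proof}

\begin{remark}
Proposition \ref{prop:sharp} concerns the flow at finite times. We do not know whether, for $\beta=0$ and under \eqref{eq:cone}, the limit $\f_\infty\in C^{1,1}(X)$ can fail to be of class $C^2$.
\end{remark}

\begin{thebibliography}{Wein06}

\bibitem[BT76]{BT76} E.~Bedford and B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976).

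\bibitem[Ber09]{Ber09} R.~Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009).

\bibitem[Cao85]{Cao} H.-D.~Cao, \emph{Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985).

\bibitem[Che21]{GC21} G.~Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. 225 (2021).

\bibitem[Che00]{Che00} X.~X.~Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000).

\bibitem[Che04]{Che04} X.~X.~Chen, \emph{A new parabolic flow in K\"ahler manifolds}, Comm. Anal. Geom. 12 (2004).

\bibitem[CM20]{CM} J.~Chu and N.~McCleerey, \emph{Fully non-linear degenerate elliptic equations in complex geometry}, arXiv:2010.03431.

\bibitem[CTW17]{CTW} J.~Chu, V.~Tosatti and B.~Weinkove, \emph{On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE 3 (2017).

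\bibitem[DP20]{DP21} V.~Datar and V.~Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, arXiv:2006.01530.

\bibitem[DP04]{DeP} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem[Don99]{Don99} S.~K.~Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. 3 (1999).

\bibitem[FM23]{FM23} H.~Fang and B.~Ma, \emph{On a fully nonlinear elliptic equation with differential forms}, arXiv:2309.15451.

\bibitem[FM26]{FM26} H.~Fang and B.~Ma, \emph{The $J$-null locus and local regularity of weak solutions of the semistable $J$-equation}, arXiv:2609.26340.

\bibitem[FP78]{FP78} C.~Fefferman and D.~H.~Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. USA 75 (1978).

\bibitem[Gua14]{BG14} B.~Guan, \emph{Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. 163 (2014).

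\bibitem[Gua97]{PG97} P.~Guan, \emph{$C^2$ a priori estimates for degenerate Monge--Amp\`ere equations}, Duke Math. J. 86 (1997).

\bibitem[GZ17]{GZ} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem[KS21]{KS} L.~Korobenko and E.~Sawyer, \emph{Sums of squares II: matrix functions}, arXiv:2107.12505.

\bibitem[Kry07]{Kry} N.~V.~Krylov, \emph{On factorizations of smooth nonnegative matrix-values functions and on smooth functions with values in polyhedra}, arXiv:0706.0192.

\bibitem[Lie96]{Lie} G.~Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[Liu26]{Liu26} J.~Liu, \emph{The $J$-equation at the birational minimal slope}, arXiv:2609.28411.

\bibitem[Ros68]{Ros} M.~Rosenblum, \emph{Vectorial Toeplitz operators and the Fej\'er--Riesz theorem}, J. Math. Anal. Appl. 23 (1968).

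\bibitem[SS10]{SS} Y.~Savchuk and K.~Schm\"udgen, \emph{Positivstellens\"atze for algebras of matrices}, arXiv:1004.1529.

\bibitem[Son20]{Son20} J.~Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

\bibitem[SW08]{SW08} J.~Song and B.~Weinkove, \emph{On the convergence and singularities of the J-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. 61 (2008).

\bibitem[SW13]{SW13} J.~Song and B.~Weinkove, \emph{The degenerate J-flow and the Mabuchi energy on minimal surfaces of general type}, arXiv:1309.3810.

\bibitem[Sz\'e18]{Sze} G.~Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018).

\bibitem[T\^o22]{To} T.~D.~T\^o, \emph{Degenerate J-flow on compact K\"ahler manifolds}, arXiv:2201.09380.

\bibitem[Tso85]{Tso} K.~Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations 10 (1985).

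\bibitem[Wein04]{Wein04} B.~Weinkove, \emph{Convergence of the J-flow on K\"ahler surfaces}, Comm. Anal. Geom. 12 (2004).

\bibitem[Wein06]{Wein06} B.~Weinkove, \emph{On the J-flow in higher dimensions and the lower boundedness of the Mabuchi energy}, J. Differential Geom. 73 (2006).

\bibitem[Zhe15]{Zhe15} K.~Zheng, \emph{$I$-properness of Mabuchi's $K$-energy}, Calc. Var. Partial Differential Equations 54 (2015).

\end{thebibliography}

\end{document}
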